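\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Non-Expanding Limits of Robinson--Trautman Electromagnetic and Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which non-expanding waves are limits of expanding ones. A Kundt solution of Einstein's equations with any cosmological constant, in vacuum or coupled to an aligned null electromagnetic field, is locally a limit of Robinson--Trautman solutions if and only if its Weyl scalar $\Psi_2$ is real. This includes every wave of Petrov type III or N and settles types II and D. On a dense open set, a smooth limit of Robinson--Trautman solutions either is one of these or is again a Robinson--Trautman solution. The construction uses a line element which contains both classes.
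\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Robinson and Trautman \cite{RT1,RT2} found that pp--waves can be recovered as a limit of their expanding gravitational waves. Hogan and Puetzfeld \cite{HP2}, building on \cite{HP1}, exhibited a limit which also yields the type N vacuum waves of Kundt \cite{Kundt} with intersecting fronts, and they treated electromagnetic test waves on Minkowskian spacetime in parallel. Contractions from expanding to non-expanding waves occur in earlier work as well \cite{Pleb,GP,RR}, and the non-twisting type N solutions are known in closed form for every cosmological constant \cite{GP,ORR,BP}. In type D, non-expanding solutions arise as limits of the C--metric and of its rotating generalizations \cite{PD,DL,Hong}. These limits are taken within explicit families. The Robinson--Trautman solutions of types II and III, however, are governed by a nonlinear fourth order equation whose general solution is unknown. As far as we are aware it has not been decided which spacetimes are their limits, in the sense of Geroch \cite{Geroch}. We answer this question locally.

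We consider solutions $(g,\cF)$ of the four dimensional field equations
\begin{equation}\label{EM}
R_{ij}-\Lambda\,g_{ij}=2\,\cF_{ik}\,\cF_j{}^k\ ,\qquad d\cF=0=d\,{}^*\cF\ ,
\end{equation}
which admit a geodesic, shear--free and twist--free null direction $k$ with $\cF_{ij}k^j=0={}^*\cF_{ij}k^j$. Vacuum is the case $\cF=0$. We call the solution \emph{Robinson--Trautman} if the expansion of $k$ is nowhere zero and \emph{Kundt} if it vanishes. In both cases $k$ is a repeated principal null direction, and the eigenvalues of the self--dual Weyl tensor are, up to normalization, $\Psi_2,\Psi_2,-2\Psi_2$ \cite{ES}. We prove the following two statements.

\medskip\noindent
{\bf (A)} \emph{Let $(g,\cF)$ be a smooth Kundt solution with $\Psi_2$ real near a point $p$. Then $p$ has a neighborhood $U$ on which, for every $n\geq6$, there are Robinson--Trautman solutions $(g_\ep,\cF_\ep)$ of class $C^n$, $0<\ep<\ep_n$, with the same $\Lambda$ and the same rays, such that}
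\begin{equation}\label{rate}
\|g_\ep-g\|_{C^n(U)}+\|\cF_\ep-\cF\|_{C^n(U)}\leq C_n\,\ep\ .
\end{equation}
\emph{They are vacuum solutions if $g$ is. They can be taken $C^\infty$ if $\Psi_2(p)\neq0$ or if $\Psi_2$ vanishes near $p$. If $g$ has type II, or type III, near $p$, then $g_\ep$ has the same type.}

\medskip\noindent
{\bf (B)} \emph{Let a smooth Lorentzian metric $g$ and a smooth 2--form $\cF$ be locally uniform limits of Robinson--Trautman solutions, the metrics converging together with two derivatives. Then the Weyl eigenvalues of $g$ are real, and near every point of a dense open set $(g,\cF)$ is a Robinson--Trautman solution or a Kundt solution with real $\Psi_2$.}

\medskip
We begin with a form of the Robinson--Trautman line element containing a parameter $\ep$. Next we show that Kundt solutions with real $\Psi_2$ have this form with $\ep=0$. We then deform each of them to $\ep>0$, which gives (A), and exclude all other limits, which gives (B). A short discussion follows. Appendices \ref{app:1} and \ref{app:2} contain the calculations for the line element, and appendix \ref{app:3} contains an existence proof needed for the deformation.

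\section{Expanding Waves}\label{sec:RT}

In coordinates $(x^a,u,v)$ with $x^a=(x,y)$ we consider the line element
\begin{equation}\label{g}
ds^2=\Omega^{-2}\left\{h_{ab}\,(dx^a+W^a du)(dx^b+W^b du)+2\,du\,dv+F\,du^2\right\}\ ,\qquad \Omega=f+\ep\,v\ .
\end{equation}
Here $\ep$ is a constant, and the 2--metric $h$, the vector field $W$ and the function $f>0$ are independent of $v$. The direction $k=\partial/\partial v$ is null, geodesic, shear--free and twist--free, and it expands precisely when $\ep\neq0$. That Robinson--Trautman metrics are conformal to Kundt metrics was noted in \cite{PPPS}.

We write $\nabla$, $\Delta$ and $K$ for the connection, Laplacian and Gaussian curvature of $h$. Applied to functions and forms on the wave fronts, $d$ is the exterior derivative at fixed $u$. With ${\cal L}$ the Lie derivative, we put
\begin{equation}
D=\partial_u-{\cal L}_W\ ,\qquad B=\tfrac12\,Dh\ .
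\end{equation}
For a symmetric tensor $T$ on a front let $\cC(T)=\dv T-d\operatorname{tr}T$. In two dimensions
\begin{equation}\label{cod}
\nabla_aT_{be}-\nabla_bT_{ae}=h_{ae}\,\cC(T)_b-h_{be}\,\cC(T)_a\ ,\qquad
\cC(\nabla\nabla\phi)=K\,d\phi\ ,\qquad \cC(\phi\,h)=-d\phi\ ,
\end{equation}
for any function $\phi$.

Let $\ep\neq0$ and suppose that, for some function $\theta$,
\begin{equation}\label{conf}
\nabla\nabla f+\ep\,B=\tfrac12\,\theta\,h\ .
\end{equation}
Choose a function $M(u)$ and take $F=F_0+F_1v+F_2v^2+2\,\ep\,M\,v^3$ with
\begin{align}
F_2&=6Mf-K\ ,\label{F2}\\
\ep\,F_1&=6Mf^2-2Kf-\theta\ ,\label{F1}\\
\ep^2F_0&=Z\equiv|\nabla f|^2+2\,\ep\,Df-Kf^2-\theta f+2Mf^3+\tfrac13\Lambda\ .\label{F0}
\end{align}
For the electromagnetic field we take
\begin{equation}\label{max}
\cF=dA\wedge du\ ,\qquad A=A(x^a,u)\ ,\qquad \Delta A=0\ .
\end{equation}
This satisfies Maxwell's equations for every $\ep$, since the dual of $dA\wedge du$ is obtained by rotating $dA$ through a right angle in the front. We show in appendix \ref{app:1} that (\ref{g}) is now a Robinson--Trautman line element with $\Psi_2=-M\,\Omega^3$, and that
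\begin{equation}\label{defect}
R_{ij}-\Lambda\,g_{ij}-2\,\cF_{ik}\cF_j{}^k=\frac{\Omega^2\,\cR}{2\,\ep^2}\,u_{,i}\,u_{,j}\ ,\qquad
\cR=\Delta K-6M\theta-4\,\ep\,\dot M-4\,\ep^2|\nabla A|^2\ ,
\end{equation}
where $\dot M=dM/du$. The only remaining field equation is thus $\cR=0$.

We shall need a transformation which preserves (\ref{conf}). In terms of $N=\ep W-\nabla f$, equation (\ref{conf}) reads
\begin{equation}\label{confN}
(\ep\,\partial_u-{\cal L}_N)\,h=\theta\,h\ .
\end{equation}
It therefore continues to hold if we rescale $h$ by $e^{2\psi(x^a,u)}$ while keeping $f$, $N$, $M$ and $A$ fixed. The effect is
\begin{equation}\label{resc}
W\to W+\frac{e^{-2\psi}-1}{\ep}\,\nabla f\ ,\qquad K\to e^{-2\psi}(K-\Delta\psi)\ ,\qquad
\theta\to\theta+2\,(\ep\,\psi_u-N\psi)\ ,
\end{equation}
and $A$ remains harmonic. The change in $Z$ can be read off from
\begin{equation}\label{ZN}
Z=2\,(\ep f_u-Nf)-|\nabla f|^2-Kf^2-\theta f+2Mf^3+\tfrac13\Lambda\ .
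\end{equation}

A limit $\ep\to0$ requires the right hand sides of (\ref{F1}) and (\ref{F0}) to vanish to first and second order respectively. In type N this can be arranged by inspection. Let $M=A=0$, let $K$ be constant, and let $h$ and $f$ be independent of $u$ with $\nabla\nabla f=-Kfh$ and $|\nabla f|^2+Kf^2+\Lambda/3=0$. Take $W=\ep V$, with $V$ a conformal Killing field of $h$ depending arbitrarily on $u$. Then $\theta=-2Kf-\ep^2\dv V$, $\cR=0$ and
\begin{equation}
F=-K\,v^2+(f+\ep v)\dv V-2\,Vf\ .
\end{equation}
For $\Lambda=0$ the limit is a pp--wave if $K=0$ and a Kundt wave with intersecting fronts if $K<0$. These are the two known cases displayed in \cite{HP2}.

\section{Non-Expanding Waves}\label{sec:K}

Every Kundt solution has local coordinates in which (\cite{ES}, chapter 31)
\begin{equation}\label{kundt}
ds^2=\gamma_{ab}\,dx^adx^b+2\,du\,\{dv'+(w_a+2\,v'\omega_a)\,dx^a+H\,du\}\ ,
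\end{equation}
with $\gamma_{ab}$, $w_a$ and $\omega_a$ independent of $v'$. The covariant derivative of $k=\partial/\partial v'$ along $\partial_a$ is $\omega_a k$. Hence
\[
R(\partial_a,\partial_b)\,k=(\partial_a\omega_b-\partial_b\omega_a)\,k\ .
\]
The Ricci tensor does not contribute to this curvature component, and its Weyl part is a nonzero multiple of ${\rm Im}\,\Psi_2$. This relation is familiar from non-expanding horizons \cite{ABL}. Thus $\Psi_2$ is real exactly when $d\omega=0$, that is, when locally $\omega=d\ln f$ for some $f(x^a,u)>0$. In that case the substitution $v'=v/f^2$ removes $\omega$ and brings (\ref{kundt}) to the form (\ref{g}) with $\ep=0$ and $h=f^2\gamma$.

The aligned Maxwell field has the form $\alpha\wedge du$. Maxwell's equations make $\alpha$ independent of $v$, and closed and coclosed on the fronts, so (\ref{max}) holds. By a $u$--dependent change of the $x^a$ we introduce Fermi coordinates on each front,
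\begin{equation}\label{fermi}
h=dx^2+J^2dy^2\ ,\qquad J=1\ ,\ \ J_x=0\ \ {\rm on}\ \ x=0\ ,
\end{equation}
with $p$ at $x=y=u=0$.

By appendix \ref{app:2} the field equations include
\begin{gather}
F_{vv}=-2\,Q\ ,\qquad 2\,\nabla\nabla f=-(K+Q)\,f\,h\ ,\qquad Q\equiv\frac{\Delta f}{f}-\frac{3|\nabla f|^2+\Lambda}{f^2}\ ,\label{E1}\\
f\left\{\tfrac12\,dF_v+\cC(B)\right\}+2\,dDf-2\,B(\nabla f,\cdot)=0\ .\label{E2}
\end{gather}
Since $Q$ is independent of $v$ we have $F=F_0+F_1v+\kappa\,v^2$ with $\kappa=-Q$. The part of (\ref{E2}) linear in $v$ gives $\kappa=\kappa(u)$. Applying $\cC$ to the second equation in (\ref{E1}) gives $f\,dK=(K+\kappa)\,df$, so that $(K+\kappa)/f$ depends only on $u$. Calling it $6M(u)$, we obtain
\begin{equation}\label{zero}
K=6Mf-\kappa\ ,\qquad \nabla\nabla f=(3Mf^2-Kf)\,h\ ,\qquad 3|\nabla f|^2+\Lambda=(2\kappa-K)\,f^2\ .
\end{equation}
These are the static case of the near horizon geometry equations, which are known to hold on Kundt fronts \cite{PLJ}. They imply that (\ref{conf}) and (\ref{F2}) hold at $\ep=0$ with $F_2=\kappa$, and that the right hand sides of (\ref{F1}) and (\ref{F0}) vanish there.

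The rest of (\ref{E2}) has a consequence on which our construction depends. Define a 1--form $\nu$ by $f\nu=\tfrac12\,dF_1-\cC(B)$. Then (\ref{E2}) becomes
\[
f^2\nu=f\,dF_1+2\,dDf-2\,B(\nabla f,\cdot)\ .
\]
Because $\nabla\nabla f$ is proportional to $h$, the first identity in (\ref{cod}) gives $d\{B(\nabla f,\cdot)\}=df\wedge\cC(B)$. Therefore
\[
d(f^2\nu)=df\wedge\{dF_1-2\,\cC(B)\}=2f\,df\wedge\nu\ ,
\]
and so $d\nu=0$. Consequently there is a smooth function $G(x^a,u)$ with
\begin{align}
f\,dG&=\tfrac12\,dF_1-\cC(B)\ ,\label{G1}\\
f^2dG&=f\,dF_1+2\,dDf-2\,B(\nabla f,\cdot)\ .\label{G2}
\end{align}
We fix the additive function of $u$ in $G$ by requiring
\begin{equation}\label{G3}
f^2G=2\,Df+fF_1\qquad{\rm at}\ \ x=y=0\ .
\end{equation}

\section{The Non-Expanding Limit}\label{sec:lim}

We now deform the solution of section \ref{sec:K}. Its quantities keep their names and the deformed ones carry a hat. The function $M(u)$ is not deformed. By $O(\ep^j)$ we mean $\ep^j$ times a quantity which is smooth in $(x^a,u,\ep)$ on a fixed neighborhood of the origin. We shrink this neighborhood finitely many times.

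We first satisfy (\ref{conf}). With the abbreviations
\begin{equation}\label{KT}
\hat K=6M\hat f-\kappa-\ep\,G\ ,\qquad \Theta=6M\hat f^2-2\hat K\hat f-\ep\,F_1\ ,
\end{equation}
we define $\hat f$ and $\hat h=dx^2+\hat J^2dy^2$ by ordinary differential equations. Along $x=0$ we solve
\begin{equation}\label{ode1}
\hat f_{yy}=\tfrac12\Theta-\ep\,B_{yy}\ ,\qquad (\hat f_x)_y=-\ep\,B_{xy}\ ,
\end{equation}
with $\hat f,\hat f_x,\hat f_y$ equal to $f,f_x,f_y$ at $y=0$. Using these values as data, together with $\hat J=1$ and $\hat J_x=0$, we then solve
\begin{equation}\label{ode2}
\hat f_{xx}=\tfrac12\Theta-\ep\,B_{xx}\ ,\qquad \hat J_{xx}=-\hat K\,\hat J\ .
\end{equation}
By (\ref{zero}) the solution for $\ep=0$ is $(f,J)$. Hence the solution exists on a fixed neighborhood for small $|\ep|$ and is smooth in all variables. The last equation says that $\hat K$ is the curvature of $\hat h$.

Consider the tensor
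\[
T=\hat\nabla\hat\nabla\hat f+\ep\,B-\tfrac12\,\Theta\,\hat h\ .
\]
It vanishes for $\ep=0$, so $T=\ep\,T^{(1)}+O(\ep^2)$. By construction $T_{xx}=0$ everywhere and $T=0$ on $x=0$. From (\ref{KT}) we have
\begin{equation}\label{dTheta}
d\hat K=6M\,d\hat f-\ep\,dG\ ,\qquad d\Theta=-2\hat K\,d\hat f+\ep\,(2\hat f\,dG-dF_1)\ .
\end{equation}
Hence, by (\ref{cod}) and (\ref{G1}),
\[
\hat\cC(T)=\ep\left\{\hat\cC(B)+\hat f\,dG-\tfrac12\,dF_1\right\}=O(\ep^2)\ .
\]
Thus $\cC(T^{(1)})=0$, and $\nabla_aT^{(1)}_{be}$ is totally symmetric. Since $T^{(1)}_{xx}=0$, the equation $\nabla_xT^{(1)}_{yx}=\nabla_yT^{(1)}_{xx}$ reads $\partial_x(J\,T^{(1)}_{xy})=0$, and so $T^{(1)}_{xy}=0$. The equation $\nabla_xT^{(1)}_{yy}=\nabla_yT^{(1)}_{xy}$ then reads $\partial_x(T^{(1)}_{yy}/J)=0$, and so $T^{(1)}_{yy}=0$. We conclude that $T=O(\ep^2)$.

Now put $\hat W=W+\ep V$, with $V$ to be determined. Since $\tfrac12D\hat h=B+O(\ep)$, we have
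\[
\hat\nabla\hat\nabla\hat f+\ep\,\hat B=\tfrac12\,\Theta\,\hat h+\tfrac12\,\ep^2\,(E-{\cal L}_V\hat h)\ ,
\]
where $E$ is smooth and does not involve $V$. Let $\zeta_\ep$ be a complex isothermal coordinate for $\hat h$ which depends smoothly on $u$ and $\ep$. In this coordinate the vanishing of the trace--free part of $E-{\cal L}_V\hat h$ is an inhomogeneous Cauchy--Riemann equation for $V$. Cauchy's integral provides a local solution which is smooth in the parameters. With this $V$, equation (\ref{conf}) holds exactly and
\begin{equation}\label{theta}
\hat\theta=\Theta+O(\ep^2)\ .
\end{equation}
We also write $A={\rm Re}\,{\cal A}(\zeta_0,u)$, with ${\cal A}$ holomorphic in its first argument, and put $\hat A={\rm Re}\,{\cal A}(\zeta_\ep,u)$. This is harmonic with respect to $\hat h$.

We next examine the coefficients (\ref{F2})--(\ref{F0}) of the deformed line element. Equations (\ref{KT}) and (\ref{theta}) give at once
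\[
\hat F_2=\kappa+\ep\,G\ ,\qquad \hat F_1=F_1+O(\ep)\ .
\]
For $\hat Z$ we use (\ref{conf}) in the form $d|\hat\nabla\hat f|^2=\hat\theta\,d\hat f-2\,\ep\,\hat B(\hat\nabla\hat f,\cdot)$. Differentiating (\ref{F0}) and inserting (\ref{dTheta}), we find that the multiples of $d\hat f$ cancel and
\[
d\hat Z=\ep\left\{-f^2dG+f\,dF_1+2\,dDf-2\,B(\nabla f,\cdot)\right\}+O(\ep^2)\ .
\]
The term in braces vanishes by (\ref{G2}). At $x=y=0$ the values of $\hat h$, $\hat f$ and $d\hat f$ are independent of $\ep$, while the first order changes in $\hat K$ and $\hat\theta$ are $-\ep G$ and $\ep(2Gf-F_1)$. There we have
\[
\hat Z=\ep\,(2\,Df+fF_1-f^2G)+O(\ep^2)\ ,
\]
and the first term vanishes by (\ref{G3}). Hence $\hat Z=O(\ep^2)$ everywhere, and $\hat F_0$ is smooth at $\ep=0$.

The value $\tilde F_0$ of $\hat F_0$ at $\ep=0$ need not equal $F_0$. To correct it we apply (\ref{resc}) with $\psi=\ep^2\chi(x^a,u)$. This changes $\hat h$, $\hat W$, $\hat F_1$ and $\hat F_2$ by $O(\ep)$ at most. Since $\hat N=-\nabla f+O(\ep)$, equation (\ref{ZN}) shows that $\hat F_0$ has the limit $F_0$ provided
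\begin{equation}
f^2\Delta\chi-2f\,\nabla f\cdot\nabla\chi+2\,(|\nabla f|^2+Kf^2)\,\chi=F_0-\tilde F_0\ .
\end{equation}
This equation is linear and elliptic, with $u$ as a parameter. Its Dirichlet problem on a small disc is uniquely solvable, and the solution is smooth in $(x^a,u)$. We absorb this rescaling into the hatted quantities.

We now have a family $(\hat g,\hat\cF)$ of the form described in section \ref{sec:RT}, which is smooth in $\ep$ and equals $(g,\cF)$ at $\ep=0$. Since $(g,\cF)$ satisfies (\ref{EM}), the left hand side of (\ref{defect}) is $O(\ep)$ for this family. It follows, without any further calculation, that
\begin{equation}\label{small}
\hat\cR=O(\ep^3)\ .
\end{equation}
To remove this error we apply (\ref{resc}) once more. The equation $\cR=0$ for $e^{2\psi}\hat h$ is
\begin{equation}\label{RTpsi}
e^{-2\psi}\hat\Delta\left\{e^{-2\psi}(\hat K-\hat\Delta\psi)\right\}-6M\,(\hat\theta+2\,\ep\,\psi_u-2\hat N\psi)-4\,\ep\,\dot M-4\,\ep^2e^{-2\psi}|\hat\nabla\hat A|^2=0\ .
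\end{equation}
In appendix \ref{app:3} we deduce from (\ref{small}) that, on a neighborhood independent of $n$ and for $0<\ep<\ep_n$, this equation has a solution with $\|\psi\|_{C^{n+2}}\leq C_n\ep^3$. We also show there that $\psi$ can be taken smooth if $M(0)\neq0$ or if $M$ vanishes near $u=0$. By (\ref{resc}) and (\ref{F2})--(\ref{F0}) such a $\psi$ changes the metric by at most a constant times $\ep$ in $C^n$. We have therefore obtained exact Robinson--Trautman solutions which satisfy (\ref{rate}). If $\cF=0$ we take ${\cal A}=0$, and they are vacuum solutions.

These solutions have $\Psi_2=-M\Omega^3$, so the Kundt solution has $\Psi_2=-Mf^3$, and the two vanish on the same fronts. Type II is an open condition among algebraically special Weyl tensors, and type III is open among those with $\Psi_2=0$. Both types are therefore shared by $g_\ep$ for small $\ep$. This completes the proof of (A).

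\section{Absence of Other Limits}\label{sec:conv}

Let Robinson--Trautman solutions $(g_j,\cF_j)$, with null directions $k_j$, converge to $(g,\cF)$ as in (B). The limit satisfies (\ref{EM}). As in \cite{Geroch,PRM}, we use properties which are inherited by limits. Each $g_j$ has real Weyl eigenvalues, by (\ref{A2}). The Weyl tensors converge, so $g$ has real Weyl eigenvalues too. If $g$ is a Kundt solution, its $\Psi_2$ is therefore real, whatever the behavior of the $k_j$.

There is a dense open set near each point of which either $\cF\neq0$, or $\cF=0$ and the Petrov type of $g$ is constant. We work in a small closed ball of one of these kinds. If $\cF$ and the Weyl tensor both vanish, then $g$ has constant curvature and is a Kundt solution with $\Psi_2=0$.

In the remaining cases, alignment with the Maxwell field and being a repeated principal null direction are closed conditions. If $\cF\neq0$, it follows that $\cF$ is null and that the $k_j$ converge uniformly to its null direction. If $\cF=0$, it follows that $g$ is algebraically special and that the $k_j$ approach its repeated principal null directions uniformly. There are at most two of these, and they are smooth because the type is constant. As the ball is connected, a subsequence of the $k_j$ converges uniformly to one of them. In either case the limit is a smooth null direction $k$ aligned with $\cF$. It is geodesic and shear--free, by the Mariot--Robinson theorem in the first case and by the Goldberg--Sachs theorem in the second (\cite{ES}, chapter 7).

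The derivatives of the $k_j$ need not converge, so the twist of $k$ requires a separate argument. Near an interior point $q$ the hyperplanes orthogonal to $k_j$ are uniformly close to one fixed hyperplane. The null hypersurfaces through $q$ to which they are tangent are thus graphs, with uniformly bounded gradients, over a fixed domain. A subsequence of these graphs converges uniformly by the Arzel\`a--Ascoli theorem. Their gradients converge as well, being determined by the $k_j$. The limit is a $C^1$ hypersurface through $q$ on which the 1--form $k_i\,dx^i$ vanishes. By Stokes' theorem the exterior derivative of this form also vanishes on the hypersurface, and hence $k_{[i}k_{j,l]}=0$ at $q$. So $k$ is twist--free.

Finally, near each point of a dense open subset of the ball the expansion of $k$ is either nowhere zero or identically zero. This proves (B).

\section{Discussion}\label{sec:disc}

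Statements (A) and (B) show that the reality of $\Psi_2$ is the only local obstruction to obtaining a Kundt solution from Robinson--Trautman solutions. Every Kundt wave of type III or N is such a limit, for any $\Lambda$ and with the gravitational field of an accompanying electromagnetic wave included. So are the type II waves on the Nariai and anti--Nariai backgrounds \cite{PO}. So are the van Stockum metrics \cite{ES}, which have $h=x^{-3/2}(dx^2+dy^2)$, $f=x^{-1/2}$ and $M=-1/8$. The near horizon geometry of an extreme Kerr black hole of mass $m$ \cite{BH} is a Kundt solution with $\Psi_2=-m^{-2}(1-i\cos\vartheta)^{-3}$. No open part of it is a limit of Robinson--Trautman solutions, although it is a limit of a twisting solution.

The function $f$ gives the criterion a simple meaning. In the expanding solutions the area distance along the rays is $r=1/(f+\ep v)$. In the limit $r$ becomes constant along each ray, but it survives as a potential for the 1--form $\omega=-d\ln r$, and a solution with ${\rm Im}\,\Psi_2\neq0$ has no such potential. For $\Lambda=M=0$, equations (\ref{zero}) give $|\nabla f|^2=-Kf^2$. Hence plane fronted waves with $\omega\neq0$, which include the colliding waves of \cite{HP2}, arise in our construction from expanding fronts of negative curvature.

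Our results are local. We do not claim that the approximating fronts close up to smooth spheres, and in general the approximating solutions are not given in closed form. Near a front on which $M$ vanishes without vanishing identically nearby, we obtain them with any prescribed finite number of derivatives only.

\appendix

\section{Derivation of the Expanding Line Element}\label{app:1}

The standard Robinson--Trautman line element is (\cite{ES}, chapter 28)
\begin{equation}\label{A1}
ds^2=r^2h-2\,dt\,dr-\left(K+\theta\,r-\frac{2M}{r}-\frac{\Lambda}{3}\,r^2\right)dt^2\ ,
\end{equation}
with $h=2P^{-2}d\zeta\,d\bar\zeta$, $P=P(\zeta,\bar\zeta,t)$, $\theta=-2\,\partial_t\ln P$ and $M=M(t)$. For arbitrary $P$ and $M$ it satisfies
\begin{equation}\label{A2}
R_{ij}-\Lambda\,g_{ij}=\frac{\Delta K-6M\theta-4\,dM/dt}{2\,r^2}\,t_{,i}\,t_{,j}\ ,\qquad \Psi_2=-\frac{M}{r^3}\ ,
\end{equation}
and every Robinson--Trautman solution in the sense of section \ref{sec:intro} is locally of this form.

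Equations (\ref{F2})--(\ref{F0}) are the expansion in powers of $v$ of
\begin{equation}\label{A3}
\ep^2F=|\nabla f|^2+2\,\ep\,Df+\tfrac13\Lambda-\theta\,\Omega-K\,\Omega^2+2M\,\Omega^3\ .
\end{equation}
Put $t=u/\ep$, $r=1/\Omega$ and $N=\ep W-\nabla f$. Expanding both sides shows that
\begin{multline*}
h_{ab}(dx^a+N^adt)(dx^b+N^bdt)+2\,dt\,d\Omega\\
=h_{ab}(dx^a+W^adu)(dx^b+W^bdu)+2\,du\,dv+\left(|\nabla f|^2+2\,\ep\,Df\right)dt^2\ .
\end{multline*}
Together with (\ref{A3}) this turns (\ref{g}) into (\ref{A1}), with $dx^a$ replaced by $dx^a+N^adt$. In coordinates which are constant along $\partial_t-N$ the shift $N$ disappears, and (\ref{confN}) becomes $\partial_th=\theta h$. An isothermal coordinate $\zeta$ on one front is then isothermal on all of them, and $\theta=-2\,\partial_t\ln P$. Since $dM/dt=\ep\dot M$ and $\cF_{ik}\cF_j{}^k=\Omega^2|\nabla A|^2u_{,i}u_{,j}$, equation (\ref{A2}) gives (\ref{defect}).

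\section{Curvature of the Non-Expanding Line Element}\label{app:2}

Let $\bar g$ be the metric in braces in (\ref{g}). We use the null vectors $k=\partial_v$ and $\ell=\partial_u-W^a\partial_a-\tfrac12F\,\partial_v$, and vectors $X,Y$ tangent to the fronts with components independent of $v$. We have $\bar g(k,\ell)=1$, and $X$ is orthogonal to both $k$ and $\ell$. The nonzero covariant derivatives are
\begin{gather*}
\bar\nabla_XY=\nabla_XY-B(X,Y)\,k\ ,\qquad \bar\nabla_X\ell=BX\ ,\qquad \bar\nabla_\ell k=\tfrac12F_v\,k\ ,\\
\bar\nabla_\ell X=DX+BX+\tfrac12(XF)\,k\ ,\qquad \bar\nabla_\ell\ell=-\tfrac12F_v\,\ell-\tfrac12\nabla F\ .
\end{gather*}
They give $\bar R(k,k)=\bar R(k,X)=0$ for the Ricci tensor, and
\[
\bar R(k,\ell)=\tfrac12F_{vv}\ ,\qquad \bar R(X,Y)=K\,h(X,Y)\ ,\qquad \bar R(\ell,X)=\tfrac12XF_v+\cC(B)(X)\ .
\]
For the Hessian of $f$ they give
\[
\bar\nabla\bar\nabla f(k,\cdot)=0\ ,\qquad \bar\nabla\bar\nabla f(X,Y)=\nabla\nabla f(X,Y)\ ,\qquad
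\bar\nabla\bar\nabla f(\ell,X)=X(Df)-B(\nabla f,X)\ .
\]
For $g=f^{-2}\bar g$ the conformal transformation law of the Ricci tensor is therefore
\[
R_{ij}-\Lambda\,g_{ij}=\bar R_{ij}+2f^{-1}\bar\nabla_i\bar\nabla_jf+Q\,\bar g_{ij}\ ,
\]
with $Q$ as in (\ref{E1}). The Maxwell field contributes only to the $(\ell,\ell)$ component. The $(k,\ell)$ and $(X,Y)$ components give (\ref{E1}), and the $(\ell,X)$ component gives (\ref{E2}).

\section{Local Solution of the Robinson--Trautman Equation}\label{app:3}

Equation (\ref{RTpsi}) has the form $12\,\ep M\psi_u+{\cal P}=0$, where ${\cal P}$ is a smooth function of $\ep$, $x^a$, $u$ and the $x^a$--derivatives of $\psi$ of orders zero to four. For $\psi=0$ we have ${\cal P}=O(\ep^3)$. The linearization of ${\cal P}$ at $\ep=\psi=0$ has the principal part of $\Delta^2$. By (\ref{fermi}) this equals $\Delta_0^2$ at $x=y=0$, where $\Delta_0=\partial_x^2+\partial_y^2$. The coefficient of $\psi_u$ is small and may change sign, so we give a direct argument by the classical method of freezing coefficients.

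Replacing $x^a$ by $\rho\,x^a$ and multiplying by $\rho^4$, we obtain
\begin{equation}\label{C1}
(\Delta_0^2+\ep\,\mu(u)\,\partial_u)\,\psi=\sum_{|\beta|\leq4}b_\beta\,\partial^\beta\psi+{\cal Q}\ ,\qquad \mu=12\rho^4M\ ,
\end{equation}
where $\partial^\beta$ denotes derivatives in the $x^a$. The $b_\beta$ are bounded by a constant times $\rho$ on the square $\Sigma=[-\pi,\pi]^2$, uniformly for $|u|\leq u_0$. The remainder ${\cal Q}$ is $O(\ep^3)$ for $\psi=0$, and its linearization vanishes at $\ep=\psi=0$. We multiply $b_\beta$ and ${\cal Q}$ by a cutoff function supported in the interior of $\Sigma\times[-u_0,u_0]$, and $\mu$ by a cutoff function of $u$. Both cutoffs take values in $[0,1]$ and equal one near the origin.

We solve the resulting equation for $u\in\mathbb R$ with antiperiodic boundary conditions on $\Sigma$. The Fourier frequencies are then $\xi\in(\mathbb Z+\frac12)^2$, and $\lambda=|\xi|^4\geq\frac14$. On the Sobolev space $H^n$, $n\geq2$, we use the norm
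\[
\|s\|^2=\sum_{|\alpha|\leq n}\delta^{2|\alpha|}\,\|\partial^\alpha s\|_{L^2}^2\ ,\qquad 0<\delta\leq1\ ,
\]
where $\partial^\alpha$ includes $u$--derivatives.

Let $\Phi_\tau$ be the flow of $\mu\,\partial_u$ on $\mathbb R$. The commutator of $\partial_u^j$ with $\mu\,\partial_u$ has order at most $j$, and $\mu\,\partial_u$ is skew in $L^2$ up to a bounded term. Hence composition with $\Phi_\tau$ has norm at most $e^{c_n|\tau|}$ in the corresponding norms of order at most $n$ on $\mathbb R$, with $c_n$ independent of $\delta$. The equation $(\Delta_0^2+\ep\mu\,\partial_u)\psi=s$ is solved, mode by mode, by
\[
\psi_\xi(u)=\int_0^\infty e^{-\lambda\tau}\,s_\xi\big(\Phi_{-\ep\tau}(u)\big)\,d\tau\ .
\]
If $\ep\,c_n\leq\frac18$ then $\|\psi_\xi\|\leq2\lambda^{-1}\|s_\xi\|$. Writing $\psi=Ss$ and summing over the modes, we get
\begin{equation}\label{C2}
\|\partial^\beta Ss\|\leq8\,\|s\|\qquad{\rm for}\ \ |\beta|\leq4\ .
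\end{equation}

By Leibniz' rule, multiplication by $b_\beta$ has norm at most $\sup|b_\beta|+C\delta$, with $C$ depending on $n$ and $\rho$. We first fix $\rho$, independently of $n$, so that $8\sum\sup|b_\beta|\leq\frac14$. We then fix $\delta$, depending on $n$, so that $\sum b_\beta\,\partial^\beta S$ has norm at most $\frac12$.

In three variables $H^n$ is an algebra on which smooth functions act by composition \cite{Taylor}. By (\ref{C2}) the map $s\mapsto{\cal Q}[Ss]$ therefore has Lipschitz constant at most $C'(\ep+\sigma)$ on a small ball $\|s\|\leq\sigma$, and its value at $s=0$ has norm at most $C'\ep^3$. For small $\ep$ the map
\[
s\mapsto\sum b_\beta\,\partial^\beta Ss+{\cal Q}[Ss]
\]
is thus a contraction, with constant $\frac34$, of the ball of radius $4C'\ep^3$ into itself. Its fixed point gives a solution $\psi=Ss$ of (\ref{RTpsi}) on the region where the cutoffs equal one, and this region does not depend on $n$. Since $H^n\subset C^{n-2}$ and $n$ is arbitrary, the estimate used in section \ref{sec:lim} follows.

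If $M(0)\neq0$, then near the origin (\ref{RTpsi}) is a quasilinear parabolic equation in $u$ or in $-u$, and interior regularity makes $\psi$ smooth. If $M$ vanishes near $u=0$, no $u$--derivative occurs. We then carry out the same contraction in $H^n(\Sigma)$ for each $u$. The fixed point depends smoothly on $u$ by the implicit function theorem, and elliptic regularity makes $\psi$ smooth in all variables.

\end{document}
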